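\documentclass[11pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

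\begin{document}

\title[The threshold for logarithmic two-solitons]{The sharp threshold for logarithmic two-solitons of 1D NLS with a delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the focusing nonlinear Schr\"odinger equation on the line, with a delta potential of strength $\Ga$, which converge in the energy space to two unit-frequency solitons of vanishing speed. Gustafson and Inui constructed such solutions, with separation $2\log t+O(1)$, for $\Ga<\frac32$. They excluded them for $\Ga>2$ and conjectured that the threshold is $\Ga=2$. We prove this conjecture for every power $p>1$, $p\ne5$. We also settle the threshold case: for $\Ga=2$, two-solitons of vanishing speed exist if and only if $3<p<5$, and the even ones separate at half the usual rate. The separation of every even two-soliton of this kind is determined up to $o(1)$.
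\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Background}

This paper concerns the equation
\begin{equation}\label{NLS}
 i\p_tu+\p_x^2u-\Ga\delta u+|u|^{p-1}u=0,\qquad x\in\R,
\end{equation}
where $\delta$ is the Dirac mass at $x=0$. Our standing assumption is
\begin{equation}\label{pass}
 p>1,\qquad p\neq5,\qquad \Ga>-2 .
\end{equation}
It covers all repulsive potentials ($\Ga>0$) and a range of attractive ones.

The Cauchy problem is locally well-posed in $H^1(\R)$, with continuous dependence on the data and the usual blow-up alternative; see \cite[Theorem 3.7.1]{Caz03} and \cite{FOO}. Uniqueness holds in $L^\infty_tH^1$, by Gronwall's inequality in $L^2$. The flow preserves evenness, as well as the mass and the action
\[
 M(u)=\frac12\|u\|_2^2,\qquad
 S^\Ga(u)=\frac12\|u'\|_2^2+\frac12\|u\|_2^2+\frac\Ga2|u(0)|^2-\frac{\|u\|_{p+1}^{p+1}}{p+1}.
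\]

The free equation ($\Ga=0$) has the standing waves $e^{i\om t}Q_\om$, where
\[
 Q_\om(y)=\om^{\frac1{p-1}}Q(\sqrt\om\,y),\qquad
 Q(y)=c_p\Big[2\cosh\Big(\frac{p-1}2y\Big)\Big]^{-\frac2{p-1}},\qquad c_p=[2(p+1)]^{\frac1{p-1}}.
\]
Thus $Q(y)\sim c_pe^{-|y|}$ at infinity, and
\begin{equation}\label{ode}
 Q_\om''=\om Q_\om-Q_\om^p,\qquad (Q_\om')^2=\om Q_\om^2-\tfrac2{p+1}Q_\om^{p+1}.
\end{equation}
We set
\[
 m=M(Q),\qquad d=S^0(Q),\qquad \si=\frac{5-p}{2(p-1)},\qquad\text{so that}\quad M(Q_\om)=m\om^\si .
\]

Multi-solitons with distinct velocities were constructed in \cite{MM,CMM} for $\Ga=0$ and in \cite{GIS} for $\Ga>0$. When the velocities coincide, the motion is governed by the interaction of the tails. The first examples are the double-pole solutions of the cubic equation \cite{ZS,Olm}. Nguy\~{\^e}n \cite{Ngu19} found their analogues for non-integrable powers, with $\Ga=0$. Gustafson and Inui \cite{GI} then asked whether a repulsive delta potential destroys them. They considered solutions with
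\begin{equation}\label{logsep}
 \Big\|u(t)-e^{i\gamma(t)}\Big[Q\Big(\cdot-\frac{z(t)}2\Big)+Q\Big(\cdot+\frac{z(t)}2\Big)\Big]\Big\|_{H^1}\lec\frac1t,
 \qquad |z(t)-2\log t|\lec1
\end{equation}
for large $t$. For $p>2$, $p\neq5$, they proved existence when $0\le\Ga<\frac32$ and nonexistence when $\Ga>2$, and they conjectured that the threshold is $\Ga=2$.

For $p>5$ and $\Ga\ge2$, the same authors \cite{GI2} showed that even solutions with mass $2m$ and action $2d$ scatter if their virial functional is positive, and blow up if it is negative and the variance is finite. Ishizuka \cite{Ish} studied the damped Klein--Gordon equation with a delta potential, where repulsion of strength at least $2$ produces even two-solitons. As far as we know, the range $\frac32\le\Ga<2$, and the case $\Ga=2$ with $p<5$, have remained open for \eqref{NLS}.

\subsection{Main results}

We call a solution of \eqref{NLS}, defined for all large $t$, a \emph{slow two-soliton} if there are real functions $\gamma,z$ such that
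\begin{equation}\label{slow}
 \Big\|u(t)-e^{i\gamma(t)}\Big[Q\Big(\cdot-\frac{z(t)}2\Big)+Q\Big(\cdot+\frac{z(t)}2\Big)\Big]\Big\|_{H^1}\to0,
 \qquad z(t)\to\infty
\end{equation}
as $t\to\infty$. No rate is prescribed in either limit. Such solutions turn out to exist exactly when
\begin{equation}\label{A}\tag{A}
 -2<\Ga<2,\qquad\text{or}\qquad \Ga=2\ \text{ and }\ 3<p<5 .
\end{equation}

\begin{theorem}\label{existence}
Assume \eqref{pass} and \eqref{A}. Then \eqref{NLS} has an even solution on $[0,\infty)$ such that, for some real functions $\gamma,z$ and all large $t$,
\begin{equation}\label{rate}
 \Big\|u(t)-e^{i\gamma(t)}Q\Big(|\cdot|-\frac{z(t)}2\Big)\Big\|_{H^1}\lec\frac1t ,
\end{equation}
and
\begin{equation}\label{law}
 z(t)=
 \begin{cases}
 \displaystyle 2\log t+\log\Big(\frac{4c_p^2}{m}\,\frac{2-\Ga}{2+\Ga}\Big)+o(1), & -2<\Ga<2,\\[10pt]
 \displaystyle \log t+\log\Big(\frac{c_p^2}{m}\sqrt{\frac{p-1}{5-p}}\Big)+o(1), & \Ga=2,\ 3<p<5 .
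 \end{cases}
\end{equation}
\end{theorem}

The profiles in \eqref{slow} and \eqref{rate} differ by $O(e^{-z/2})$ in $H^1$. So these solutions are slow two-solitons, and for $\Ga<2$ they satisfy \eqref{logsep}. In the even class no other separation law is possible:

\begin{theorem}\label{rigidity}
Assume \eqref{pass} and \eqref{A}, and let $u$ be an even solution satisfying \eqref{slow}. Then $z$ obeys \eqref{law}, and \eqref{rate} holds after changing $\gamma$ and $z$ by $o(1)$.
\end{theorem}

The nonexistence result requires neither symmetry nor rates.

\begin{theorem}\label{nonexistence}
Assume \eqref{pass}, and suppose that \eqref{A} fails. Then \eqref{NLS} has no slow two-soliton. More generally, it has no solution such that, as $t\to\infty$,
\begin{equation}\label{general}
 \big\|u(t)-e^{i\gamma(t)}\big[Q(\cdot-x_1(t))+e^{i\theta_0}Q(\cdot+x_2(t))\big]\big\|_{H^1}\to0,\qquad x_1(t),\,x_2(t)\to\infty,
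\end{equation}
for some real functions $\gamma,x_1,x_2$ and some constant $\theta_0\in\R$.
\end{theorem}

With one further argument for $\Ga=2$, we obtain the conjecture of \cite{GI}, including its endpoint.

\begin{corollary}\label{conj}
Assume \eqref{pass}. A solution satisfying \eqref{logsep}, even or not, exists if and only if $\Ga<2$.
\end{corollary}

\begin{remark}
For $\Ga=2$ the leading attraction and repulsion cancel, and two smaller effects compete. If $q\approx c_pe^{-z/2}$ is the size of the tails at the origin, the effective potential is, to leading order,
\begin{equation}\label{compete}
 \frac{q^{p+1}}{(p+1)^2}-\frac{q^4}{32\si m}.
\end{equation}
The first term is the repulsion found in \cite{GI2}. The second comes from conservation of mass, which forces the frequency of the solitons to vary with their distance. It is attractive when $p<5$ and dominant when $p>3$. The same window $3<p<5$ appears in the stability theory of the standing waves of \eqref{NLS}; see \cite{FJ}.
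\end{remark}

\begin{remark}
For $p=3$ and $\Ga=0$, \eqref{law} gives the double-pole law $z=2\log(4t)+o(1)$. By rescaling, all the results hold for solitons of frequency $\om$, with threshold $\Ga=2\sqrt\om$.
\end{remark}

\begin{remark}
We do not treat $\Ga\le-2$, or the mass-critical power $p=5$ (for which see \cite{MR}). We also make no claim about uniqueness, or about the separation law of non-even slow two-solitons under \eqref{A}.
\end{remark}

\subsection{Strategy and guide}

In \cite{GI} the force between the solitons is expressed through a perturbed eigenfunction. The gap between $\frac32$ and $2$ comes from the gap between the upper and lower bounds for that eigenfunction. We avoid the eigenfunction altogether.

An even solution is a solution on the half-line with the Robin condition $u'(0)=\frac\Ga2u(0)$. The function $e^x+re^{-x}$ satisfies this condition when
\begin{equation}\label{rdef}
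 r=\frac{2-\Ga}{2+\Ga}\in(-1,\infty),
\end{equation}
a number which occurs in \cite{GI} as the upper bound for the force coefficient. Our approximate solution is one soliton plus $r$ times its mirror image. Its frequency is tuned so that its mass is exactly $m$. The force is then the derivative of the action along this one-parameter family (Section~\ref{sec:approx}), and it can be computed even when $r=0$ (Section~\ref{sec:force}).

We leave the velocity in the remainder, bound the remainder by the conservation laws, and obtain the equation of motion from a momentum with a localized quadratic correction (Section~\ref{sec:uniform}). This scheme is adapted from Jendrej's work on gKdV two-solitons \cite{Jen}; a localized momentum is also central in \cite{Ngu19,GI}. The outcome is a Riccati equation for the rescaled momentum. Run backwards, it gives the uniform estimates behind the construction in Section~\ref{sec:constr}. Run forwards, it gives Theorem~\ref{rigidity} (Section~\ref{sec:rigid}). The compactness argument goes back to \cite{Mer,MM}, and the shooting argument for $p>5$ to \cite{CMM}.

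In Section~\ref{sec:non} we apply the half-line estimates to both halves of a general solution. The new difficulty there is that the solitons can exchange mass, and we control this exchange by their relative phase.

\subsection{Notation}

Constants may depend on $p$ and $\Ga$, and in Sections~\ref{sec:rigid} and~\ref{sec:non} on the given solution. We write $A\simeq B$ if $A\lec B\lec A$. Let
\[
 X=H^1(0,\infty),\qquad \|f\|^2=\int_0^\infty\big(|f'|^2+|f|^2\big),\qquad \lan f,g\ran=\re\int_0^\infty\bar fg .
\]
The bracket also denotes the duality between $X^*$ and $X$. For real functions on the whole line, $(f,g)=\int_\R fg$. Dots are time derivatives. A prime is the $x$-derivative, or the derivative of a function of one variable. Finally,
\[
 N(u)=|u|^{p-1}u,\qquad F(u)=\frac{|u|^{p+1}}{p+1},\qquad \La Q=yQ'+\frac2{p-1}Q .
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate solution, force law, modulation}\label{sec:approx}

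\subsection{Reduction to the half-line}

The \emph{halves} of $u\in H^1(\R)$ are $w_1(x)=u(x)$ and $w_2(x)=u(-x)$, $x\ge0$. For $w\in X$ put
\[
 \cM(w)=\frac12\int_0^\infty|w|^2,\qquad
 \cS(w)=\frac12\|w\|^2+\frac\Ga4|w(0)|^2-\int_0^\infty F(w),\qquad
 \cS_\om=\cS+(\om-1)\cM .
\]
Then
\begin{equation}\label{split}
 M(u)=\cM(w_1)+\cM(w_2),\qquad S^\Ga(u)=\cS(w_1)+\cS(w_2).
\end{equation}
If $u$ solves \eqref{NLS}, each half $w$ satisfies
\begin{equation}\label{weak}
 \lan i\p_tw,\zeta\ran=\lan w',\zeta'\ran+\tfrac\Ga2\re\big(\bar w(0)\zeta(0)\big)-\lan N(w),\zeta\ran
\end{equation}
for all $\zeta\in X$ with $\zeta(0)=0$: extend $\zeta$ by zero. If $u$ is even, we write $w=w_1=w_2$, and \eqref{weak} holds for all $\zeta\in X$: extend $\zeta$ evenly.

\subsection{The approximate solution}

For $a$ large, $\om\in[\frac12,2]$ and $x\geq0$, let
\[
 Q_\pm(x)=Q_\om(x\mp a),\qquad U=Q_++rQ_- .
\]
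Since $0<Q_-\le Q_+$ and $r>-1$, we have $U\simeq Q_+$ pointwise. The formula for $Q$ gives
\begin{equation}\label{Qbounds}
 Q_\om(y)\simeq e^{-\sqrt\om|y|},\qquad |\p_\om^j\p_y^kQ_\om(y)|\lec_{j,k}(1+|y|)^jQ_\om(y).
\end{equation}

\begin{lemma}\label{mass}
For large $a$ there is a smooth function $\om=\om(a)$ for which $\cM(U)=m$ and
\begin{equation}\label{ombound}
 |\om-1|+|\om'|+|\om''|\lec a^3e^{-2a}.
\end{equation}
The quantity $q(a)=Q_{\om(a)}(a)$ satisfies $q=(c_p+o(1))e^{-a}$ and $q'=-(1+o(1))q$. If $\Ga=2$, then
\begin{equation}\label{omcrit}
 \om-1=(1+o(1))\frac{q^2}{4\si m}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cM(U)=m\om^\si-J(a,\om)$, where
\[
 J=\frac{1-r^2}2\int_a^\infty Q_\om^2-r\int_0^\infty Q_+Q_- .
\]
By \eqref{Qbounds}, $J$ and its derivatives of order at most two are $O(a^3e^{-2\sqrt\om a})$. Since $\si\ne0$, the equation $m\om^\si-J=m$ has a unique root in $[\frac12,2]$ for large $a$. The root is smooth in $a$, and $|\om-1|\lec a^3e^{-a}$. Hence $e^{-\sqrt\om a}=(1+o(1))e^{-a}$. Now \eqref{ombound} follows from the equation and its first two derivatives, and the claims about $q$ follow from \eqref{ombound}. If $r=0$, then $J=(\frac14+o(1))q^2$, which gives \eqref{omcrit}.
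\end{proof}

From now on $\om=\om(a)$ and $U=U_a$, and $\p_a$ is the total derivative in $a$. Put $W=\p_aU$. By \eqref{Qbounds} and \eqref{ombound}, as $a\to\infty$,
\begin{equation}\label{Uconv}
 \|U-Q(\cdot-a)\|+\|W+Q'(\cdot-a)\|+\|\p_aW-Q''(\cdot-a)\|\to0 .
\end{equation}
Since the mass of $U$ is constant,
\begin{equation}\label{UW}
 \lan U,W\ran=0 .
\end{equation}

The error of the approximation is $G=\cS_\om'(U)\in X^*$. We integrate by parts and use \eqref{ode} together with $\frac\Ga2(1+r)=1-r$. This gives $\lan G,\zeta\ran=\lan g,\zeta\ran+B\re\zeta(0)$, where
\begin{equation}\label{gB}
 g=Q_+^p+rQ_-^p-U^p,\qquad
 B=\tfrac\Ga2U(0)-U'(0)=(1-r)\,q\Big(1-\sqrt{\om-\tfrac2{p+1}q^{p-1}}\Big).
\end{equation}

\subsection{The force law}

Define the effective potential $V(a)=\cS(U_a)-d$, and the constants
\begin{equation}\label{table}
 (\nu,K)=
 \begin{cases}
 \big(1,\ rc_p^2\big), & \Ga\neq2,\\[2pt]
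 \big(\frac{p+1}2,\ -c_p^{p+1}/(p+1)^2\big), & \Ga=2,\ p<3,\\[2pt]
 (2,\ -2), & \Ga=2,\ p=3,\\[2pt]
 \big(2,\ c_p^4/(32\si m)\big), & \Ga=2,\ p>3 .
 \end{cases}
\end{equation}
Then $K\neq0$, and \emph{$K>0$ if and only if \eqref{A} holds}. The natural small scale of the problem is
\[
 \mu=\mu(a)=e^{-\nu a}.
\]
Since $\nu\le2$, Lemma~\ref{mass} gives, in all cases,
\begin{equation}\label{UQ}
 \|U_a-Q(\cdot-a)\|\lec|\om-1|+|r|e^{-a}\lec\mu .
\end{equation}

\begin{proposition}\label{force}
As $a\to\infty$,
\begin{equation}\label{Gsmall}
 \|g\|_{L^2}+\|G\|_{X^*}+\|\p_aG\|_{X^*}=o(\mu),
\end{equation}
and
\begin{equation}\label{Vasy}
 V'(a)=\lan G,W\ran=(2\nu K+o(1))\mu^2,\qquad V(a)=-(K+o(1))\mu^2 .
\end{equation}
\end{proposition}

This is proved in Section~\ref{sec:force}.

\subsection{The linearized operators}

On the line, let $L^+=-\p_y^2+1-pQ^{p-1}$ and $L^-=-\p_y^2+1-Q^{p-1}$. We use the following classical facts \cite{Wein}. The operator $L^-$ is nonnegative, with kernel spanned by $Q$. The operator $L^+$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by $Q'$. Moreover,
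\begin{equation}\label{ids}
 L^+\La Q=-2Q,\qquad L^-(yQ)=-2Q',\qquad (Q,\La Q)=2\si m,\qquad (Q',yQ)=-m .
\end{equation}
For $p>5$ there are also $e_1>0$ and nonzero, real, even Schwartz functions $Y_1,Y_2$ with
\[
 L^+Y_1=-e_1Y_2,\qquad L^-Y_2=e_1Y_1 ;
\]
see \cite{Gri,CMM}. These equations imply $(Y_1,Q)=(Y_2,\La Q)=0$ and $(Y_1,Y_2)=e_1^{-1}(L^-Y_2,Y_2)>0$. We normalize $(Y_1,Y_2)=\frac12$.

Put $Z_*=Q$ if $p<5$ and $Z_*=Y_2$ if $p>5$. Then, for real $f_1,f_2\in H^1(\R)$,
\begin{equation}\label{coer}
 (L^+f_1,f_1)+(L^-f_2,f_2)\ge c\|f_1+if_2\|_{H^1}^2-C\big[(f_1,Z_*)^2+(f_1,yQ)^2+(f_2,\La Q)^2\big].
\end{equation}
This inequality is standard (see \cite{Wein,DR}); its derivation is recalled in Appendix~\ref{app}.

\subsection{Parameter modulation}

Fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For a real Schwartz function $Z$ on $\R$, write $Z^a(x)=\chi(x)Z(x-a)$. For small $\rho>0$, consider the open set
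\[
 \cT=\big\{w\in X:\ \|w-e^{i\tilde\gamma}U_{\tilde a}\|<\rho\ \text{ for some }\tilde\gamma\in\R,\ \tilde a>1/\rho\big\}.
\]

\begin{lemma}\label{modulation}
If $\rho$ is small, there are $C^1$ maps $a:\cT\to\R$ and $\gamma:\cT\to\R/2\pi\mathbb Z$ such that
\begin{equation}\label{decomp}
 w=e^{i\gamma}(U_a+\ep),\qquad \ep=\ep_1+i\ep_2,\qquad
 \lan\ep_1,(yQ)^a\ran=\lan\ep_2,(\La Q)^a\ran=0 .
\end{equation}
For any $\tilde\gamma,\tilde a$ as in the definition of $\cT$, and with $\tilde\ep=e^{-i\tilde\gamma}w-U_{\tilde a}$, we have $\|\ep\|\lec\|\tilde\ep\|$ and
\begin{equation}\label{shift}
 |a-\tilde a|+|\gamma-\tilde\gamma|\lec|\lan\tilde\ep_1,(yQ)^{\tilde a}\ran|+|\lan\tilde\ep_2,(\La Q)^{\tilde a}\ran| .
\end{equation}
If a half $w(t)$ of a solution of \eqref{NLS} stays in $\cT$, then $a$ and $\gamma$ are $C^1$ in $t$.
\end{lemma}

The proof is in Appendix~\ref{app}. Along a solution we always use a continuous real lift of $\gamma$. For $w\in\cT$ we define
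\[
 D=\|\ep\|+\mu(a),\qquad \be=\cM(w)-m,\qquad
 \al_\pm=\lan\ep_1,Y_2^a\ran\pm\lan\ep_2,Y_1^a\ran,\qquad |\al|^2=\al_+^2+\al_-^2,
\]
with the convention that $\al_\pm=0$ if $p<5$.

From here on, $o(1)$ denotes a quantity which tends to zero as $\|\ep\|+1/a\to0$, uniformly in $w$, and $o(D)$ means $o(1)D$. We take $\rho$ small enough for the finitely many absorptions of such terms made below. Since $\cM(U)=m$,
\begin{equation}\label{beta}
 \be=\lan U,\ep_1\ran+\tfrac12\|\ep\|_{L^2}^2=\lan\ep_1,Q^a\ran+o(\|\ep\|).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the two-soliton}\label{sec:constr}

Here we deduce Theorem~\ref{existence} from Theorem~\ref{rigidity} and the following estimates, which are proved in Section~\ref{sec:uniform}.

\begin{proposition}\label{uniform}
Assume $K>0$. There are times $T_n\to\infty$ and even solutions $u_n$ of \eqref{NLS} on $[0,T_n]$, whose halves stay in $\cT$ and satisfy
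\[
 e^{\nu a_n(t)}\simeq1+t,\qquad \|\ep_n(t)\|\lec\frac1{1+t}\qquad(0\le t\le T_n),
\]
with constants independent of $n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{existence}]
The functions $u_n(t)$ are uniformly bounded in $H^1$. By \eqref{NLS}, their time derivatives are uniformly bounded in $H^{-1}$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $[0,\infty)\times\R$, and weakly in $H^1$ at each time, to an even function $u\in L^\infty(0,\infty;H^1)$. This convergence lets us pass to the limit in every term of \eqref{NLS}. By uniqueness, $u$ is the $H^1$ solution with data $u(0)$.

For fixed $t$, let $(\tilde a(t),e^{i\tilde\gamma(t)})$ be a limit point of $(a_n(t),e^{i\gamma_n(t)})$. Then $e^{\nu\tilde a(t)}\simeq1+t$, and weak lower semicontinuity of the norm gives
\[
 \|w(t)-e^{i\tilde\gamma(t)}U_{\tilde a(t)}\|\lec(1+t)^{-1}.
\]
By \eqref{UQ}, $u$ satisfies \eqref{slow} with $z=2\tilde a$. Theorem~\ref{rigidity} now gives \eqref{rate} and \eqref{law}.
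\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform estimates}\label{sec:uniform}

The first three subsections do not depend on the sign of $K$. Write
\[
 \cS_\om'(U+\ep)=G+\cL^+\ep_1+i\cL^-\ep_2-R .
\]
Here $\cL^+=-\p_x^2+\om-pU^{p-1}$ and $\cL^-=-\p_x^2+\om-U^{p-1}$ are understood as forms on $X$, including the boundary term $\frac\Ga2f(0)\zeta(0)$, and
\[
 R=R_1+iR_2=N(U+\ep)-N(U)-pU^{p-1}\ep_1-iU^{p-1}\ep_2 .
\]
With $\kappa=\min(p-1,1)$ we have the pointwise bounds
\begin{equation}\label{Rest}
 |R|\lec|\ep|^{1+\kappa},\qquad |R|\lec U^{\kappa-1}|\ep|^2 .
\end{equation}
The first holds because $N'$ is locally $\kappa$-H\"older. For $p\ge2$ the two bounds are the same. For $p<2$, the second follows from Taylor's formula where $|\ep|\le U/2$, and from the first bound elsewhere.

\subsection{Modulation parameter estimates}

Let $w(t)\in\cT$ be a half of a solution, and put $\Omega=\dot\gamma-\om$. Inserting \eqref{decomp} into \eqref{weak} gives
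\begin{equation}\label{epeq}
\begin{aligned}
 \p_t\ep_1&=\cL^-\ep_2-R_2+\Omega\ep_2-\dot aW,\\
 \p_t\ep_2&=-G-\cL^+\ep_1+R_1-\Omega(U+\ep_1).
\end{aligned}
\end{equation}
These equations may be tested against functions vanishing at $x=0$, and against all of $X$ if $u$ is even.

\begin{lemma}\label{mods}
We have
\begin{equation}\label{modeqs}
 \dot a=-\frac2m\lan\ep_2,(Q')^a\ran+o(D),\qquad
 \dot\gamma-\om=\frac{\be}{\si m}+o(D).
\end{equation}
In particular, $|\dot a|\lec D$. If $p>5$, then also
\begin{equation}\label{aleq}
 \dot\al_\pm=\pm e_1\al_\pm+o(D).
\end{equation}
\end{lemma}

\begin{proof}
For a real Schwartz function $Z$, the function $Z^a$ vanishes near $0$. In $L^2$ we have $\cL^\pm Z^a=(L^\pm Z)^a+o(1)$ and $\p_aZ^a=O(1)$. So \eqref{epeq}, \eqref{Uconv}, \eqref{Gsmall} and \eqref{Rest} give
\begin{align*}
 \tfrac d{dt}\lan\ep_1,Z^a\ran&=\lan\ep_2,(L^-Z)^a\ran+\dot a\,(Q',Z)+o(D+|\dot a|+|\Omega|),\\
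 \tfrac d{dt}\lan\ep_2,Z^a\ran&=-\lan\ep_1,(L^+Z)^a\ran-\Omega\,(Q,Z)+o(D+|\dot a|+|\Omega|).
\end{align*}
Take $Z=yQ$ in the first line and $Z=\La Q$ in the second. The left sides vanish by \eqref{decomp}. Using \eqref{ids} and \eqref{beta}, we obtain first $|\dot a|+|\Omega|\lec D$ and then \eqref{modeqs}. For \eqref{aleq}, take $Z=Y_2$ in the first line and $Z=Y_1$ in the second, and use $(Q',Y_2)=(Q,Y_1)=0$.
\end{proof}

\subsection{Localized momentum}

Fix a smooth function $\phi_0$ with values in $[0,1]$, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put $\phi(x)=\phi_0(x/a)$ and
\[
 b=\lan\ep_2,W\ran+\frac12\im\int_0^\infty\phi\,\bar\ep\,\ep' .
\]
Clearly $|b|\lec\|\ep\|$.

\begin{proposition}\label{momentum}
Let $u$ be an even solution with $\cM(w)=m$. As long as $w(t)\in\cT$,
\[
 \dot a=\frac2mb+o(D),\qquad \dot b=-V'(a)+o(D^2).
\]
\end{proposition}

\begin{proof}
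The first formula follows from \eqref{modeqs} and \eqref{Uconv}. Since $\be=0$, we also have $\Omega=o(D)$ and $\lan U,\ep_1\ran=O(\|\ep\|^2)$.

We begin with the linear part of $b$. Differentiating $G=\cS_\om'(U)$ in $a$ gives $\cL^+W=\p_aG-\om'U$. So $\lan\cL^+W,\ep_1\ran=o(D^2)$, by \eqref{Gsmall} and \eqref{ombound}. We test the second equation of \eqref{epeq} against $W$ and use \eqref{UW} and \eqref{Vasy}, to get
\begin{equation}\label{b1}
 \frac d{dt}\lan\ep_2,W\ran=-V'(a)+\lan R_1,W\ran+\dot a\lan\ep_2,\p_aW\ran+o(D^2).
\end{equation}

For the quadratic part, note that on $x>0$
\[
 i\p_t\ep=-\ep''+\dot\gamma\ep+k,\qquad k=g+\Omega U-i\dot aW-\big(N(U+\ep)-N(U)\big)\in C_tL^2 .
\]
With the antisymmetric operator $\mathcal A=\phi\p_x+\frac12\phi'$, this gives
\[
 \frac d{dt}\,\frac12\im\int\phi\bar\ep\ep'
 =\lan k,\mathcal A\ep\ran+\int\phi'|\ep'|^2-\frac14\int\phi'''|\ep|^2+\frac12\im\int(\p_t\phi)\bar\ep\ep' .
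\]
Because $\phi$ vanishes near $x=0$, this identity is justified for $\ep\in C_tX$ by mollifying in $x$. Its last three terms are $O(\|\ep\|^2/a)$. In the first term we have $\lan g+\Omega U,\mathcal A\ep\ran=o(D^2)$ and
\[
 \lan-i\dot aW,\mathcal A\ep\ran=\dot a\lan\ep_2,\mathcal AW\ran .
\]
To treat the nonlinearity, let $\Phi=F(U+\ep)-F(U)-U^p\ep_1$. Then $|\Phi|\lec|\ep|^2$, and
\[
 \Phi'=\re\Big(\overline{N(U+\ep)-N(U)}\;\ep'\Big)+R_1U' .
\]
Integration by parts therefore gives
\[
 -\lan N(U+\ep)-N(U),\mathcal A\ep\ran=\lan R_1,\phi U'\ran+O(\|\ep\|^2/a).
\]
Adding these contributions to \eqref{b1}, we find
\[
 \dot b=-V'(a)+\dot a\lan\ep_2,\p_aW+\mathcal AW\ran+\lan R_1,W+\phi U'\ran+o(D^2).
\]
By \eqref{Uconv}, $\p_aW+\mathcal AW=o(1)$ in $L^2$, so the second term is $o(D^2)$. For the third term,
\[
 W+\phi U'=-(1-\phi)Q_+'+r(1+\phi)Q_-'+\om'\,\p_\om(Q_++rQ_-).
\]
Since $U\simeq Q_+\ge Q_-$ and $0<\kappa\le1$, it follows that
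\[
 U^{\kappa-1}|W+\phi U'|\lec\mathbf 1_{\{x\le a/2\}}Q_+^\kappa+Q_-^\kappa+|\om'|(1+a+x)Q_+^\kappa=o(1),
\]
uniformly in $x\geq0$. By the second bound in \eqref{Rest}, the third term is $o(\|\ep\|^2)$.
\end{proof}

\subsection{Energy estimate}

\begin{lemma}\label{energy}
For every $w\in\cT$,
\[
 \cS(w)-d+(\om-1)\be\ge c\|\ep\|^2-(K+o(1))\mu^2-C\big(\mathbf 1_{\{p<5\}}\be^2+|\al|^2\big).
\]
In particular, if $\be=0$ and $\cS(w)\le d$, then
\begin{equation}\label{Dbound}
 D\lec\mu+|\al| .
\end{equation}
\end{lemma}

\begin{proof}
The left side equals
\begin{equation}\label{expand}
 V(a)+\cS_\om(U+\ep)-\cS_\om(U)=V(a)+\lan G,\ep\ran+\tfrac12\mathcal H(\ep)+O(\|\ep\|^{2+\kappa}),
\end{equation}
where $\mathcal H(\ep)=\lan\cL^+\ep_1,\ep_1\ran+\lan\cL^-\ep_2,\ep_2\ran$. By Proposition~\ref{force}, it remains to bound $\mathcal H$ from below.

Choose smooth $\psi_1,\psi_2\geq0$ with $\psi_1^2+\psi_2^2=1$ and $|\psi_j'|\lec1/a$, such that $\psi_1=1$ on $[0,\frac a4]$ and $\psi_1=0$ on $[\frac a2,\infty)$. Then
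\[
 \mathcal H(\ep)=\mathcal H(\psi_1\ep)+\mathcal H(\psi_2\ep)+o(\|\ep\|^2).
\]
On the support of $\psi_1$ we have $U=o(1)$. Since $|f(0)|\le\|f\|$ for $f\in X$, and $\Ga>-2$, we get $\mathcal H(\psi_1\ep)\ge c\|\psi_1\ep\|^2$. Next, extend $\psi_2\ep$ by zero, translate it by $a$, and apply \eqref{coer}. With \eqref{Uconv} and \eqref{decomp}, this gives
\[
 \mathcal H(\psi_2\ep)\ge c\|\psi_2\ep\|^2-C\lan\ep_1,Z_*^a\ran^2-o(\|\ep\|^2).
\]
Finally, $\lan\ep_1,Z_*^a\ran$ equals $\be+o(\|\ep\|)$ if $p<5$, and $\frac12(\al_++\al_-)$ if $p>5$.
\end{proof}

\subsection{The Riccati equation}

Assume $K>0$, and put
\[
 \xi=\frac b{\mu(a)},\qquad \xi_*=\sqrt{mK}.
\]
Consider an even solution with $\cM(w)=m$, on a time interval where $w\in\cT$ and $D\lec\mu$. We have $\dot\xi=\dot b/\mu+\nu\dot a\xi$. So Propositions~\ref{force} and~\ref{momentum} give
\begin{equation}\label{riccati}
 |\xi|\lec1,\qquad \dot a=\frac2m\,\mu\,\big(\xi+o(1)\big),\qquad
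 \dot\xi=\frac{2\nu}m\,\mu\,\big(\xi^2-\xi_*^2+o(1)\big).
\end{equation}
Here the $o(1)$ terms tend to zero as $a\to\infty$.

\subsection{Topological argument}

\begin{proof}[Proof of Proposition~\ref{uniform}]
We release the solitons almost at rest at $x=\pm A$, and solve backwards in time. We choose first a small $\eta\in(0,1)$, then a large $a_0$, and finally let $A\to\infty$.

\emph{Step 1: the data.} If $p<5$, take $w(0)=U_A$. If $p>5$, take
\[
 w(0)=\lambda\,(U_A+sY),\qquad Y=Y_1^A-iY_2^A,\qquad |s|\le2\eta\mu(A),
\]
where $\lambda>0$ is fixed by $\cM(w(0))=m$. Since $(Y_1,Q)=0$, we have $\lambda=1+o(|s|)$ as $A\to\infty$. Since $(Y_1,yQ)=(Y_2,\La Q)=0$, \eqref{shift} gives $|a(0)-A|+|\gamma(0)|=o(|s|)$. Hence $\ep(0)=sY+o(|s|)$, and
\begin{equation}\label{aldata}
 \al_+(0)=o(|s|),\qquad \al_-(0)=s+o(|s|),\qquad |\xi(0)|\lec\eta .
\end{equation}
By \eqref{expand} and Proposition~\ref{force},
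\[
 \cS(w(0))-d=-\big(K+O(\eta^2)+o(1)\big)\mu(A)^2 .
\]
We can therefore fix $\eta$ so that, for all large $A$ and in both cases $p<5$ and $p>5$,
\begin{equation}\label{data}
 \cM(w(0))=m,\qquad \cS(w(0))<d,\qquad |\xi(0)|<\xi_*/2 .
\end{equation}

\emph{Step 2: the unstable direction.} Consider the open set
\[
 \cO=\{w\in\cT:\ a>a_0,\ |\al_+|<3\eta\mu,\ |\al_-|<3\eta\mu\}.
\]
Let $(-T,0]$ be the maximal interval on which the even solution with these data exists and $w(t)\in\cO$. On it, the conservation laws, \eqref{data} and \eqref{Dbound} give $D\lec\mu$, with a constant independent of $a_0$ and $A$. We take $a_0>1/\rho$ so large that this implies $\|\ep\|\le\rho/2$. Then $w(t)$ stays away from the boundary of $\cT$.

Let $p>5$. By Lemma~\ref{mods}, if $a_0$ is large,
\[
 \Big|\frac d{dt}\Big(\frac{\al_\pm}\mu\Big)\mp e_1\frac{\al_\pm}\mu\Big|\le\frac{e_1\eta}2\qquad\text{on }(-T,0].
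\]
So, as $t$ decreases, each of the inequalities
\[
 |\al_+|\le\eta\mu,\qquad \al_->\eta\mu,\qquad -\al_->\eta\mu
\]
persists once it holds. The first holds at $t=0$, by \eqref{aldata}.

Let $I_\pm$ be the set of $s$ for which $\pm\al_->\eta\mu$ at some time in $(-T,0]$. These two sets are disjoint, by persistence. They are relatively open, by continuous dependence. They contain $\pm2\eta\mu(A)$ respectively, by \eqref{aldata}. Hence some $s$ belongs to neither, and we fix it.

Now, for every $p$, we have $|\al_\pm|\le\eta\mu$ on $(-T,0]$, and the solution is bounded in $H^1$ there. Consequently, if $T<\infty$, the solution extends to $t=-T$ and $a(-T)=a_0$.

\emph{Step 3: the motion.} By \eqref{riccati}, if $a_0$ is large, then on $(-T,0]$
\[
 |\xi|\le\xi_*/2\ \implies\ -\dot\xi\simeq\mu,\qquad\qquad
 \xi\ge\xi_*/2\ \implies\ \dot a\simeq\mu .
\]
Thus, as $t$ decreases from $0$, $\xi$ increases until it reaches $\xi_*/2$, and after that it never falls below $\xi_*/2$.

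During the first stage $|\dot a|\lec\mu\lec|\dot\xi|$. So $a=A+O(1)>a_0$ and $\mu\simeq\mu(A)$ throughout that stage, and it ends at a finite time $-T'>-T$. During the second stage $\frac d{dt}e^{\nu a}=\nu\dot a/\mu\simeq1$. Therefore $T<\infty$, and
\[
 e^{\nu a(t)}-e^{\nu a_0}\simeq t+T\qquad(-T\le t\le-T').
\]
In particular, $T-T'\to\infty$ as $A\to\infty$. We translate $[-T,-T']$ to $[0,T-T']$ and recall that $\|\ep\|\lec\mu$. Taking a sequence $A_n\to\infty$ completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The separation law}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Let $u$ be even and satisfy \eqref{slow}. The conservation laws give $\cM(w)=m$ and $\cS(w)=d$. By Lemma~\ref{modulation}, $w(t)\in\cT$ for large $t$, with $D\to0$ and $a-z/2\to0$. The modulated phase differs from the phase in \eqref{slow} by $o(1)$, modulo $2\pi$. All statements below refer to sufficiently large times.

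We first show that $D\lec\mu$. For $p<5$ this is \eqref{Dbound}. For $p>5$, let $\Xi=\al_+^2-\al_-^2-\mu^2$. By Lemma~\ref{mods} and \eqref{Dbound},
\[
 \dot\Xi=2e_1|\al|^2+o(|\al|^2+\mu^2).
\]
This is positive whenever $\Xi>0$. Since $\Xi\to0$, we must have $\Xi\le0$, and so $D\lec\mu+|\al_-|$. The ratio $h=\al_-/\mu$ then satisfies $\dot h=-e_1h+o(1+|h|)$. Hence $h$ is bounded, and $D\lec\mu$.

We may therefore use \eqref{riccati}. Since $|\dot a|\lec\mu$ and $a\to\infty$, we have $\int^\infty\mu\,dt=\infty$. Fix $0<\eta<\xi_*/2$. There is $c_\eta>0$ such that, for large $t$,
\[
 \xi\ge\xi_*+\eta\ \implies\ \dot\xi\ge c_\eta\mu,\qquad\qquad
 |\xi|\le\xi_*-\eta\ \implies\ \dot\xi\le-c_\eta\mu .
\]
If $\xi>\xi_*+\eta$ at some late time, then $\xi\to\infty$, contradicting $|\xi|\lec1$. If $\xi<\xi_*-\eta$ at some late time, then eventually $\xi\le-\xi_*+\eta$. In that case $\dot a<0$ from some time on, contradicting $a\to\infty$. Thus $\xi\to\xi_*$, and
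\[
 \frac d{dt}e^{\nu a}=\frac{\nu\dot a}\mu\to2\nu\sqrt{K/m}.
\]
It follows that
\[
 2a(t)=\frac2\nu\log\Big(2\nu\sqrt{K/m}\;t\Big)+o(1).
\]
With the values in \eqref{table}, this is \eqref{law}. Finally, $\|\ep\|\lec\mu\simeq1/t$, so \eqref{UQ} gives \eqref{rate} with $z=2a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonexistence}\label{sec:non}

\subsection{Estimates for the two halves}

Let $u$ satisfy \eqref{general}; for the moment $K$ may have either sign. For large $t$ both halves $w_1,w_2$ lie in $\cT$. We label their parameters by $j=1,2$, and denote their remainders by $\ep^j$. In this section we put
\[
 D=D_1+D_2,\qquad |\al|^2=|\al^1|^2+|\al^2|^2,\qquad \be=\be_1,\qquad \theta=\gamma_1-\gamma_2 .
\]
Then $D\to0$ and $a_j\to\infty$. The function $\theta$ is continuous and converges modulo $2\pi$, so it has a finite limit. Since $|\dot a_j|\lec D$, we have
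\begin{equation}\label{diverge}
 \int^\infty D\,dt=\infty .
\end{equation}
Each argument below ends by contradicting \eqref{diverge}.

The conservation laws and \eqref{split} give $\be_2=-\be$ and $\cS(w_1)+\cS(w_2)=2d$. We claim that
\begin{equation}\label{omdiff}
 \om_1-\om_2=o(D).
\end{equation}
If $\Ga\ne2$, this follows from \eqref{ombound}, because $\nu=1$. If $\Ga=2$, then $U_a(0)=q(a)$, and the identity $w_1(0)=w_2(0)$ gives $|q_1-q_2|\lec D$. By \eqref{omcrit} and $q_j^2\lec\mu_j$,
\[
 \om_1-\om_2=\frac{(q_1+q_2)(q_1-q_2)}{4\si m}+o(q_1^2+q_2^2)=o(D),
\]
as claimed.

Now add the inequalities of Lemma~\ref{energy} for $j=1,2$. The left sides add up to $(\om_1-\om_2)\be$, which is $o(D^2)$. Hence
\begin{equation}\label{sum}
 \sum_{j=1,2}\big(c\|\ep^j\|^2-K\mu_j^2\big)\le C\big(\mathbf 1_{\{p<5\}}\be^2+|\al|^2\big)+o(D^2).
\end{equation}
Also, by \eqref{modeqs} and \eqref{omdiff},
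\begin{equation}\label{theta}
 \dot\theta=\frac{2\be}{\si m}+o(D).
\end{equation}

\subsection{The repulsive regime}

\begin{proof}[Proof of Theorem~\ref{nonexistence}]
Since \eqref{A} fails, $K<0$.

If $p<5$, then \eqref{sum} gives $0<D\lec|\be|$ for large $t$. So the continuous function $\be$ has a fixed sign. By \eqref{theta}, $\dot\theta$ also has a fixed sign, and $D\lec|\dot\theta|$. Since $\theta$ converges, $D$ is integrable. This contradicts \eqref{diverge}.

If $p>5$, then \eqref{sum} gives $D\lec|\al|$. Let $\Xi=\sum_j\big[(\al_+^j)^2-(\al_-^j)^2\big]$. By \eqref{aleq}, for large $t$,
\[
 \dot\Xi\ge e_1|\al|^2\ge e_1|\Xi| .
\]
Since $\Xi\to0$, it follows that $0\le-\Xi\lec e^{-e_1t}$. Therefore
\[
 \int_t^\infty D^2\lec-\Xi(t)\lec e^{-e_1t}.
\]
The Cauchy--Schwarz inequality on unit intervals again contradicts \eqref{diverge}.
\end{proof}

\subsection{The full logarithmic rate at the threshold}

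\begin{proof}[Proof of Corollary~\ref{conj}]
By Theorems~\ref{existence} and~\ref{nonexistence}, it remains to exclude \eqref{logsep} when $\Ga=2$ and $3<p<5$. Here $\nu=2$ and $\si>0$.

Suppose $u$ satisfies \eqref{logsep}. By \eqref{UQ}, each half is within $O(1/t)$ of $e^{i\gamma}U_{z/2}$. We apply Lemma~\ref{modulation} and add a multiple of $2\pi$ to $\theta$, to get
\[
 D+|\theta|+\|u\|_{H^1(-1,1)}\lec t^{-1},\qquad \mu_1+\mu_2\lec t^{-2}.
\]
Then \eqref{sum} gives $D^2\lec\be^2+t^{-4}$.

Let $\psi$ be smooth and odd, with $\psi=1$ on $[1,\infty)$, and put $\tilde\be=\frac14\int_\R\psi|u|^2$. Then
\[
 \tilde\be=\be+O(t^{-2}),\qquad \frac d{dt}\tilde\be=\frac12\im\int_\R\psi'\,\bar u\,u'=O(t^{-2}).
\]
Together with \eqref{theta} and $|\be|\lec D$, this gives
\[
 \theta\tilde\be=O(t^{-2}),\qquad \frac d{dt}(\theta\tilde\be)\ge\frac{\be^2}{\si m}-Ct^{-3}
\]
for large $t$. Integrating, we find $\int_t^\infty D^2\lec t^{-2}$, and hence $\int_t^{2t}D\lec t^{-1/2}$. Summing over dyadic $t$ contradicts \eqref{diverge}.
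\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the force law}\label{sec:force}

\begin{proof}[Proof of Proposition~\ref{force}]
By \eqref{Qbounds} and \eqref{ombound}, for $x\ge0$,
\begin{equation}\label{daQ}
 |\p_aQ_\pm|\lec\big(1+|\om'|\,|x-a|\big)Q_\pm,\qquad Q_-\lec e^{-a}e^{-x/2}.
\end{equation}
Since $U\simeq Q_+$, the mean value theorem gives $|U^{p-1}-Q_+^{p-1}|\lec|r|Q_+^{p-2}Q_-$. From \eqref{gB},
\[
 \p_ag=p\big(Q_+^{p-1}-U^{p-1}\big)\p_aQ_++pr\big(Q_-^{p-1}-U^{p-1}\big)\p_aQ_- .
\]
Therefore
\begin{equation}\label{gpoint}
 |g|\lec|r|Q_+^{p-1}Q_-,\qquad |\p_ag|\lec|r|(1+x)Q_+^{p-1}Q_- .
\end{equation}
By dominated convergence, $(1+x)e^{-x/2}Q_+^{p-1}\to0$ in $L^2(0,\infty)$. So
\[
 \|g\|_{L^2}+\|\p_ag\|_{L^2}=|r|\,o(e^{-a})=o(\mu),
\]
because $\nu=1$ when $r\neq0$. Next, \eqref{gB} and Lemma~\ref{mass} give
\[
 |B|+|B'|\lec a^3e^{-3a}+e^{-pa}=o(\mu),
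\]
because $\nu<\min(3,p)$ in every line of \eqref{table}. This proves \eqref{Gsmall}.

By \eqref{UW},
\[
 V'(a)=\lan\cS'(U),W\ran=\lan G,W\ran=\lan g,W\ran+BW(0),\qquad W(0)=(1+r)q' .
\]

\emph{The case $\Ga\ne2$.} Here $BW(0)=o(e^{-2a})$. For fixed $y$, as $a\to\infty$, we have $e^{2a}Q_-(a+y)\to c_pe^{-y}$. Hence
\[
 e^{2a}g(a+y)\to-p\,r\,c_p\,Q^{p-1}(y)e^{-y},\qquad W(a+y)\to-Q'(y).
\]
By \eqref{Qbounds}, \eqref{daQ} and \eqref{gpoint}, for $y\geq-a$,
\[
 e^{2a}|gW|(a+y)\lec(1+|y|)\,Q_\om^p(y)\,e^{-\sqrt\om y}\lec(1+|y|)\,e^{-(p-1)|y|/2}.
\]
So dominated convergence applies, and
\[
 e^{2a}V'(a)\to rc_p\int_\R(Q^p)'e^{-y}\,dy=rc_p\int_\R(Q-Q'')e^{-y}\,dy
 =rc_p\Big[-(Q+Q')e^{-y}\Big]_{-\infty}^{\infty}=2rc_p^2 .
\]

\emph{The case $\Ga=2$.} Now $r=0$ and $g=0$. Expanding the square root in \eqref{gB} and using \eqref{omcrit}, we find
\[
 V'(a)=Bq'=-\frac{q^{p+1}}{p+1}+\frac{q^4}{8\si m}+o(q^{p+1}+q^4).
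\]
The first term dominates if $p<3$, and the second dominates if $p>3$. If $p=3$, then $\si m=1$ and $c_3^2=8$, so $V'=-(\frac18+o(1))q^4=-(8+o(1))e^{-4a}$.

In all cases $V'=(2\nu K+o(1))\mu^2$. Since $V(a)\to0$ by \eqref{Uconv}, integration from $a$ to $\infty$ gives the formula for $V$.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modulation and coercivity}\label{app}

\begin{proof}[Proof of Lemma~\ref{modulation}]
Consider
\[
 \Theta(a,\gamma,w)=\Big(\big\lan e^{-i\gamma}w-U_a,\,(yQ)^a\big\ran,\ \big\lan e^{-i\gamma}w-U_a,\,i(\La Q)^a\big\ran\Big).
\]
This map vanishes at $(\tilde a,\tilde\gamma,e^{i\tilde\gamma}U_{\tilde a})$. By \eqref{Uconv} and \eqref{ids}, its Jacobian in $(a,\gamma)$ at that point is $\mathrm{diag}(-m,-2\si m)+o(1)$ as $\tilde a\to\infty$. Its second derivatives are uniformly bounded near that point.

The implicit function theorem therefore gives a unique zero $(a,\gamma)$ in a neighbourhood of $(\tilde a,\tilde\gamma)$ of fixed size. This zero is $C^1$ in $w$, and lies within $C|\Theta(\tilde a,\tilde\gamma,w)|$ of $(\tilde a,\tilde\gamma)$. This is \eqref{shift}, and $\|\ep\|\lec\|\tilde\ep\|$ follows.

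By \eqref{Uconv}, any two admissible pairs $(\tilde a,\tilde\gamma)$ for the same $w$ are $o(1)$-close as $\rho\to0$, modulo $2\pi$ in the phase. So the local definitions agree. Finally, the test functions in $\Theta$ vanish near $x=0$. Hence $\Theta(a,\gamma,w(t))$ is $C^1$ in $(a,\gamma,t)$ by \eqref{weak}, and so $a$ and $\gamma$ are $C^1$ in $t$.
\end{proof}

\begin{proof}[Derivation of \eqref{coer}]
Let $\Psi=\frac12\La Q$ if $p<5$, and $\Psi=Y_1/e_1$ if $p>5$. In both cases $L^+\Psi=-Z_*$ and $(L^+\Psi,\Psi)<0$. Since $L^+$ has only one negative direction, its form is nonnegative on $\{Z_*\}^\perp$.

Suppose the form vanishes at some $f\perp Z_*$. Then $f$ minimizes it on $\{Z_*\}^\perp$, so $L^+f$ is a multiple of $Z_*$. Pairing with $\Psi$ shows that $L^+f=0$. As $(Q',yQ)\ne0$, the form of $L^+$ is therefore positive on $\{Z_*,yQ\}^\perp\setminus\{0\}$. As $(Q,\La Q)\neq0$, the form of $L^-$ is positive on $\{\La Q\}^\perp\setminus\{0\}$.

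Both forms are compact perturbations of the squared $H^1$ norm, so they are coercive on these subspaces. Decomposing $f_1$ and $f_2$ orthogonally in $L^2$ gives \eqref{coer}.
\end{proof}

\end{document}
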